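\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{{\rm SU}_2}
\newcommand{\Uo}{{\rm U}_1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\di}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\l}{\lambda}

\begin{document}
\title[The discrete d'Alembert formula in closed form]
{The discrete nonlinear d'Alembert formula in closed form and for all lattice parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
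\pagestyle{plain}

\begin{abstract}
We remove all restrictions on the lattice parameters $p,q$ from Kobayashi's
nonlinear d'Alembert formula for discrete pseudospherical surfaces, and we solve
its Birkhoff decomposition in closed form by the resultant of two skew
polynomials. The potentials determine the surface if and only if this resultant
has no zero, and this holds for all potentials if and only if
$|p(n)q(m)|\neq4$ for all $n,m$. For arbitrary $p,q$ we classify the extended
frames by maps from the lattice into trees. As an example, we express the
discrete Amsler surfaces by finite sums over partitions.
\end{abstract}
\maketitle

\section*{Introduction}
Surfaces of Gauss curvature $-1$ in Euclidean three space (pseudospherical
surfaces, or PS surfaces) are governed by the sine-Gordon equation
$u_{xy}=\sin u$. For the wave equation $u_{xy}=0$, d'Alembert's formula reads
$u(x,y)=u(x,0)+u(0,y)-u(0,0)$. Its nonlinear counterpart
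\cite{Krichever,Toda,DIS} recovers the extended frame of a PS surface from two
potentials, each depending on one variable, by a Birkhoff decomposition in the
loop group of $\SU$.

The discrete PS surfaces of Bobenko and Pinkall \cite{BP} are governed by
Hirota's equation \cite{Hirota}, which contains two nowhere vanishing functions
$p(n)$ and $q(m)$, the \emph{lattice parameters}. Kobayashi
\cite[Theorems 2.1 and 2.2]{K1} established the nonlinear d'Alembert formula for
these surfaces under the hypothesis
\begin{equation}\label{eq:small}
 |p(n)|<2\quad\text{and}\quad |q(m)|<2\qquad (n,m\in\Z).
\end{equation}
In \cite{K2} he gave an algorithm which carries out the decomposition by
exchanging two factors at a time, and he described \eqref{eq:small} as
fundamental for the formula. The hypothesis makes the unit circle separate the
singularities of the two Lax matrices. Rescaling the spectral parameter relaxes
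it to $\sup|p|\sup|q|<4$, but no circle about the origin will do when $|pq|-4$
changes sign.

In this paper we treat all $p$ and $q$. Call them \emph{non-resonant} if
$|p(n)q(m)|\neq4$ for all $n,m$. We first show that both of Kobayashi's theorems
hold for all non-resonant parameters, with a Birkhoff decomposition which needs
no contour (Theorem \ref{thm:dAlembert}). This covers every discrete PS surface
whose quadrilaterals have four distinct vertices. Next we solve the
decomposition. The potentials define polynomials $P_n$ and $Q_m$ in a variable
$t^{\pm1}$ which satisfies $tz=\bar zt$ for $z\in\C$, and we prove that
\begin{equation}\label{eq:intro}
 u(n,m)\equiv u(n,0)+u(0,m)-u(0,0)-4\arg\Res(P_n,Q_m)\pmod{4\pi},
\end{equation}
where $\Res$ is a Sylvester determinant. The frame and the surface are given by
the same determinant with one more linear factor (Theorem \ref{thm:closed}).
These formulas hold for arbitrary $p,q$ wherever the resultant is not zero, and
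to our knowledge they are new even under \eqref{eq:small}. Moreover, the
potentials determine the surface exactly when the resultant has no zero. It
follows that non-resonance is the optimal hypothesis in Theorem
\ref{thm:dAlembert}. Finally we find what replaces the potentials at a
resonance. With no hypothesis at all, extended frames correspond bijectively to
families of maps from $\Z^2$ into trees (Theorem \ref{thm:trees}). For
non-resonant parameters each of these maps depends on one variable only, which is
the separation of variables.

Several ingredients come from earlier work. The step by step solution of
Hirota's equation is classical \cite{BP}, and so is the permutation of simple
factors of rational loops \cite{TU}. Our skew polynomials, and the exchange of
two linear factors, appear in Izosimov's study of polygon recutting \cite{Iz}.
Hoffmann, Sageman-Furnas and Steinmeier \cite{HSS} use such refactorizations for
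a class of nets which includes discrete PS surfaces; they solve the initial
value problem for generic data and leave out the quadrilaterals at which
uniqueness fails. Resultants of skew polynomials are a known tool \cite{Li}.
Formula \eqref{eq:intro} is in the spirit of the Leznov--Saveliev solution of
Toda systems \cite{LS}, and formulas of a different kind, by dimer partition
functions, were obtained for related lattice equations in \cite{ATM}. The
product of trees is a real analogue of a construction over finite fields by
Rungtanapirom, Stix and Vdovina \cite{RSV}. We prove all the facts about skew
polynomials that we use.

Section \ref{sc:Pre} recalls discrete PS surfaces and rewrites their Lax pair in
terms of skew polynomials. Section \ref{sc:Main} contains the main results,
Theorems \ref{thm:dAlembert}, \ref{thm:closed} and \ref{thm:trees}. In Section
\ref{sc:Ex} we work out the discrete Amsler surfaces and a resonant family.
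Appendix \ref{sc:App} expands the resultant as a sum over pairs of tableaux.

\section{Preliminaries}\label{sc:Pre}
We follow the conventions of \cite{K1}. For a function on $\Z^2$, the subscripts
$1$ and $2$ stand for the shifts $n\mapsto n+1$ and $m\mapsto m+1$. The spectral
parameter $\l$ ranges over $\R_+=(0,\infty)$, and Euclidean three space is
identified with $\mathfrak{su}_2$.

\subsection{Discrete pseudospherical surfaces}
Fix arbitrary functions $p,q:\Z\to\R\setminus\{0\}$, and write $p=p(n)$,
$q=q(m)$ and $k=pq/4$. A \emph{discrete extended frame} is a map
$F:\Z^2\times\R_+\to\SU$ such that $F(0,0)=\id$, $F_1=FU$ and $F_2=FV$, where
\begin{equation}\label{eq:UV}
\begin{aligned}
 U&=\frac1{\Delta_+}\begin{pmatrix} e^{-\frac i2(u_1-u)}&\frac i2p\l\\
 \frac i2p\l&e^{\frac i2(u_1-u)}\end{pmatrix},\\
 V&=\frac1{\Delta_-}\begin{pmatrix}1&-\frac i2qe^{\frac i2(u_2+u)}\l^{-1}\\
 -\frac i2qe^{-\frac i2(u_2+u)}\l^{-1}&1\end{pmatrix}
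\end{aligned}
\end{equation}
for some $u:\Z^2\to\R/4\pi\Z$, and $\Delta_+=\sqrt{1+(p/2)^2\l^2}$,
$\Delta_-=\sqrt{1+(q/2)^2\l^{-2}}$. The \emph{discrete PS surfaces} of $F$ are
given by the Sym formula \cite{BP}
\begin{equation}\label{eq:Sym}
 f=f^\l=\l(\partial_\l F)F^{-1}.
\end{equation}
The frame determines $u$ up to $u\mapsto u+(-1)^mc$. From now on we normalize
$u(0,0)=0$, so that $F$ and $u$ determine each other. Formula \eqref{eq:intro}
is not affected by this normalization.

\subsection{Skew polynomials}
We identify $z\in\C$ with the matrix $\di(z,\bar z)$, write $\Uo$ for the unit
circle, and put
\[
 J=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad t=\l J .
\]
Then $tz=\bar zt$ and $t^2=-\l^2$. The finite sums $\sum_{r\in\Z}t^rz_r$ form a
ring $R$. We regard $R$ as a \emph{right} vector space over $\C$ with basis
$\{t^r\}$, so that left multiplication by an element of $R$ is linear.

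For $\l\in\R_+$ the value of $g\in R$ is a nonnegative multiple of an element of
$\SU$. If $\det g>0$ on $\R_+$, we set $[g]=g/\sqrt{\det g}$. Then
$[gh]=[g][h]$. For $a\in\C$ we have $\det(1+at^{\pm1})=1+|a|^2\l^{\pm2}$,
$[1+at^{\pm1}]^{-1}=[1-at^{\pm1}]$ and
\begin{equation}\label{eq:edge}
 \l\bigl(\partial_\l[1+at^{\pm1}]\bigr)[1+at^{\pm1}]^{-1}
 =\frac{\pm at^{\pm1}}{1+|a|^2\l^{\pm2}}.
\end{equation}
With $w=e^{iu/2}$, the matrices \eqref{eq:UV} are $U=[\cU]$ and $V=[\cV]$, where
\begin{equation}\label{eq:cUV}
 \cU=w\bar w_1+\tfrac p2t=\bigl(1+\tfrac p2w\bar w_1t\bigr)w\bar w_1,\qquad
 \cV=1+\tfrac q2ww_2t^{-1}.
\end{equation}
By \eqref{eq:edge}, the surfaces \eqref{eq:Sym} have planar vertex stars and
opposite edges of equal nonzero length, whatever the size of $p$ and $q$.

The compatibility condition $UV_1=VU_2$ is equivalent to $\cU\cV_1=\cV\cU_2$.
The coefficients of $t^{\pm1}$ on the two sides always agree, and the constant
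terms agree if and only if
$w\bar w_1+k\bar w_1\bar w_{12}=w_2\bar w_{12}+kww_2$. After multiplication by
$w_1w_{12}$ this becomes Hirota's equation in the form
\begin{equation}\label{eq:Hirota}
 ww_{12}\,\zeta=w_1w_2\,\bar\zeta,\qquad\text{where}\quad \zeta=1-kw_1w_2 .
\end{equation}
Thus discrete extended frames correspond bijectively to solutions
$w:\Z^2\to\Uo$ of \eqref{eq:Hirota} with $w(0,0)=1$.

\subsection{Potentials}
Given $\alpha,\beta:\Z\to\R/2\pi\Z$, put
\[
 a_n=\tfrac12p(n)e^{-i\alpha(n)},\qquad b_m=\tfrac12q(m)e^{i\beta(m)}.
\]
The discrete normalized potentials of \cite{K1} are $\xi_+=[1+a_nt]$ and
$\xi_-=[1+b_mt^{-1}]$. Unlike \cite{K1}, we do not require $\alpha(0)=0$. We say
that a frame \emph{has the potentials} $\xi_\pm$ if
\begin{equation}\label{eq:axes}
 w(n,0)\,w(n+1,0)=e^{i\alpha(n)},\qquad w(0,m)\,w(0,m+1)=e^{i\beta(m)}.
\end{equation}
These are the relations between $u$ and $\alpha,\beta$ found in
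\cite[Theorem 2.1]{K1}. Prescribing the potentials is the same as prescribing
$w$ on the two axes. In particular $D=D(n):=\bar w(n,0)$ is determined by
$\alpha$. Set $P_0=Q_0=1$ and, for $n,m\geq1$,
\begin{align*}
 P_n&=(1+a_0t)\cdots(1+a_{n-1}t),& P_{-n}&=(1-a_{-1}t)\cdots(1-a_{-n}t),\\
 Q_m&=(1+b_0t^{-1})\cdots(1+b_{m-1}t^{-1}),&
 Q_{-m}&=(1-b_{-1}t^{-1})\cdots(1-b_{-m}t^{-1}).
\end{align*}
Then $[P_{n+1}]=[P_n]\xi_+$ and $[Q_{m+1}]=[Q_m]\xi_-$ for all $n,m\in\Z$. Since
$\cU(n,0)=D(n)^{-1}(1+a_nt)D(n+1)$ and $\cV(0,m)=1+b_mt^{-1}$, a frame with
these potentials satisfies
\begin{equation}\label{eq:Faxes}
 F(n,0)=[P_n]D,\qquad F(0,m)=[Q_m].
\end{equation}

\begin{Remark}\label{rm:reflect}
Since $U^{-1}=[\bar ww_1-\frac p2t]$, the map $F(-n,m)$ is again a discrete
extended frame. It belongs to $w(-n,m)$ and the parameters $-p(-n-1)$, $q(m)$,
and $P_n$ is replaced by $P_{-n}$. The same holds for $m\mapsto-m$. We use these
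reflections to reduce statements to the quadrant $n,m\geq0$.
\end{Remark}

\begin{Lemma}\label{lem:exist}
For all $p,q,\alpha,\beta$ there is a discrete extended frame with the
potentials $\xi_\pm$.
\end{Lemma}
\begin{proof}
Given $w,w_1,w_2\in\Uo$, equation \eqref{eq:Hirota} determines $w_{12}\in\Uo$ if
$\zeta\neq0$, and holds for every $w_{12}$ if $\zeta=0$. Hence the values on the
axes extend to the first quadrant by induction on $n+m$, and to the other
quadrants by Remark \ref{rm:reflect}.
\end{proof}

\section{Nonlinear d'Alembert formula for all lattice parameters}\label{sc:Main}
We begin with the non-resonant case, then derive the closed formula, and finally
classify the frames for arbitrary parameters.

\subsection{Birkhoff decomposition without a contour}
For $E\subset\R_+$, let $\Gamma_E$ be the group of maps $\R_+\to\SU$ generated
by the $[1+at]$ with $|a|\in E$. All its elements tend to $\id$ as $\l\to0$. If
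$|a|\neq|a'|$, then comparison of coefficients gives the exchange relation (see
\cite{Iz})
\begin{equation}\label{eq:exchange}
 (1+at)(1+a't)=(1+\bar a'\theta t)(1+\bar a\theta t),\qquad
 \theta=\frac{a+a'}{\bar a+\bar a'}\in\Uo .
\end{equation}

\begin{Lemma}\label{lem:split}
If $E\cap E'=\emptyset$, then multiplication
$\Gamma_E\times\Gamma_{E'}\to\Gamma_{E\cup E'}$ is bijective.
\end{Lemma}
\begin{proof}
Surjectivity follows from \eqref{eq:exchange}. It remains to show that
$\Gamma_E\cap\Gamma_{E'}$ is trivial. Let $[P]=[P']$, where $P$ and $P'$ are
products of factors $1+at$ with $|a|\in E$ and $|a|\in E'$, respectively. Then
$P$ is a positive scalar multiple of $P'$ on $\R_+$, and the multiplier is a
rational function of $\l$ with value $1$ at $0$. Write it as $s/s'$ with coprime
real polynomials such that $s(0)=s'(0)=1$. Then $W=P/s=P'/s'$ is a matrix
polynomial in $\l$ with $W(0)=\id$. Its determinant divides $\det P$ and
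$\det P'$, which have no common zero. Hence $\det W=1$, and $W$ takes values in
$\SU$ on $\R_+$. Being bounded there, $W$ is constant. So $P=s\id$ and
$[P]=\id$.
\end{proof}

Let $E_+,E_-\subset\R_+$. Put $\Lambda^+_*=\Gamma_{E_+}$, and let $\Lambda^-_*$
be the group generated by the $[1+bt^{-1}]$ with $|b|^{-1}\in E_-$. Both groups
are normalized by $\Uo$. Put $\Lambda^\pm=\Lambda^\pm_*\Uo$, and let $\Lambda$
be the group generated by $\Lambda^+$ and $\Lambda^-$.

\begin{Proposition}\label{prop:Birkhoff}
If $E_+\cap E_-=\emptyset$, then multiplication gives bijections
$\Lambda^+_*\times\Lambda^-\to\Lambda$ and $\Lambda^-_*\times\Lambda^+\to\Lambda$.
\end{Proposition}
\begin{proof}
For $|ab|\neq1$ we have the identity (compare \cite[Lemma 3.1]{K2})
\[
 (1+bt^{-1})(1+at)=(1+adt)(1+bdt^{-1})d,\qquad
 d=\frac{1+\bar ab}{1+a\bar b}\in\Uo .
\]
Thus $\Lambda=\Lambda^+_*\Lambda^-$, and taking inverses gives
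$\Lambda=\Lambda^-_*\Lambda^+$.

The group $K$ of constant matrices generated by $\Uo$ and $J$ normalizes every
$\Gamma_E$. Since $1+bt^{-1}=(1+\bar b^{-1}t)bt^{-1}$, we have
$\Lambda^-\subset\Gamma_{E_-}K$. If $\gamma C\in\Lambda^+_*$ with
$\gamma\in\Gamma_{E_-}$ and $C\in K$, then $\l\to0$ gives $C=\id$, and Lemma
\ref{lem:split} gives $\gamma=\id$. So $\Lambda^+_*\cap\Lambda^-$ is trivial.
Consequently $\Lambda^+\cap\Lambda^-=\Uo$, and $\l\to\infty$ shows that
$\Lambda^-_*\cap\Lambda^+$ is trivial too.
\end{proof}

We now take $E_+=\{|p(n)|/2: n\in\Z\}$ and $E_-=\{2/|q(m)|: m\in\Z\}$. These
sets are disjoint exactly when $p,q$ are non-resonant.

\begin{Theorem}\label{thm:dAlembert}
Assume that $|p(n)q(m)|\neq4$ for all $n,m\in\Z$.
\begin{enumerate}
\item Every discrete extended frame $F$ takes values in $\Lambda$. Write
$F=F_+F_-=G_-G_+$ with $F_+\in\Lambda^+_*$, $F_-\in\Lambda^-$,
$G_-\in\Lambda^-_*$ and $G_+\in\Lambda^+$. Then $F_+$ depends only on $n$, $G_-$
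depends only on $m$, and $F_+^{-1}(F_+)_1=\xi_+$ and $G_-^{-1}(G_-)_2=\xi_-$ are
the potentials of $F$.
\item Conversely, let $\alpha,\beta$ be arbitrary, put $F_+=[P_n]$ and
$G_-=[Q_m]$, and write $(F_+D)^{-1}G_-=V_-V_+^{-1}$ with $V_-\in\Lambda^-_*$ and
$V_+\in\Lambda^+$. Then $F_+DV_-=G_-V_+$ is the unique discrete extended frame
with the potentials $\xi_\pm$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $F$ be a frame with the potentials $\xi_\pm$. By \eqref{eq:cUV},
$F(n,0)^{-1}F(n,m)\in\Lambda^-_*$ and $F(0,m)^{-1}F(n,m)\in\Lambda^+$. With
\eqref{eq:Faxes} this gives
\[
 F=[P_n]D\,\tilde V_-=[Q_m]\,\tilde V_+,\qquad
 \tilde V_-\in\Lambda^-_*,\quad\tilde V_+\in\Lambda^+ .
\]
The uniqueness in Proposition \ref{prop:Birkhoff} yields (1). In (2), a frame
with the given potentials exists by Lemma \ref{lem:exist}, and the same
uniqueness shows that $\tilde V_\pm=V_\pm$ for every such frame.
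\end{proof}

\begin{Remark}
Under \eqref{eq:small}, the elements of $\Lambda^+$ and $\Lambda^-$ extend
holomorphically to the inside and the outside of the unit circle, respectively.
Proposition \ref{prop:Birkhoff} is then a restriction of the Birkhoff
decomposition \cite{Brander} used in \cite{K1}. Thus Theorem \ref{thm:dAlembert}
contains \cite[Theorems 2.1 and 2.2]{K1}.
\end{Remark}

\subsection{The closed formula}
From here on $p$ and $q$ are arbitrary. Let $\mathcal P\subset R$ and
$\mathcal Q\subset R$ be the sets of polynomials in $t$ and in $t^{-1}$,
respectively, with nonzero constant term. We write $R_{\geq r}$, $R_{\leq r}$
and $R_{[r,s]}$ for the spans of the corresponding powers of $t$.

Let $P\in\mathcal P$ and $Q\in\mathcal Q$ have constant term $1$ and degrees at
most $N$ and $M$. Their \emph{resultant} is
\begin{equation}\label{eq:Res}
 \Res(P,Q)=\det\bigl(Pt^{1-M},\dots,Pt^{-1},P,\;Qt,\dots,Qt^N\bigr)\in\C,
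\end{equation}
where the $M+N$ columns are expanded in the basis $t^{1-M},\dots,t^N$ of
$R_{[1-M,N]}$. Raising $M$ adds a first row $(1,0,\dots,0)$, and raising $N$
adds a last row $(0,\dots,0,1)$. So the value is independent of $M$ and $N$. We
extend $\Res$ to $\mathcal P\times\mathcal Q$ by $\Res(Pz,Qz')=\Res(P,Q)$ for
$z,z'\in\C^\times$. Replacing $P,Q$ by $zPz^{-1},zQz^{-1}$ conjugates the matrix
in \eqref{eq:Res} by a diagonal matrix. Hence
\begin{equation}\label{eq:gauge}
 \Res(zP,zQ)=\Res(P,Q).
\end{equation}
Since $1+at=1+t\bar a$ and $(1+bt^{-1})t=b+t$, we have
$\Res(1+at,1+bt^{-1})=1-\bar ab$. In particular, by \eqref{eq:cUV},
\begin{equation}\label{eq:ResUV}
 \Res(\cU,\cV)=1-kw_1w_2=\zeta .
\end{equation}

The key property of the resultant is the following multiplicativity. It needs no
nonvanishing assumption.

\begin{Lemma}\label{lem:mult}
Let $P,P',Y\in\mathcal P$ and $Q,Q',X\in\mathcal Q$, and assume that $PX=QY$.
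Then
\begin{align}
 \Res(PP',Q)&=\Res(P,Q)\Res(P',X),\label{eq:mult1}\\
 \Res(P,QQ')&=\Res(P,Q)\Res(Y,Q').\label{eq:mult2}
\end{align}
\end{Lemma}
\begin{proof}
If $z$ is the constant term of $P$, then by \eqref{eq:gauge} we may replace
$(P,P',X)$ by $(Pz^{-1},zP',zX)$ in \eqref{eq:mult1}. We may also multiply $P'$,
$X$ and $Q$ on the right by constants, changing $Y$ accordingly. So assume that
$P,P',Q,X$ have constant term $1$. Comparing the lowest powers of $t$ in $PX=QY$
shows that $X$ and $Q$ have the same degree $M$.

Put $H_Q=R_{\geq1-M}/QR_{\geq1}$, and define $H_X$ in the same way. Since $Qt^s$
is $t^s$ plus lower powers, the classes of $t^{1-M},\dots,t^0$ form a basis of
$H_Q$, and likewise of $H_X$. The basis $t^{1-M},\dots,t^0,Qt,\dots,Qt^N$ of
$R_{[1-M,N]}$ is unitriangular with respect to the standard one. Expanding the
columns of \eqref{eq:Res} in it, we see that $\Res(P,Q)$ is the determinant of
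\[
 R_{[1-M,0]}\to H_Q,\qquad e\mapsto Pe .
\]
The same description applies to $\Res(PP',Q)$ and $\Res(P',X)$.

Left multiplication by $P$ preserves $R_{\geq1-M}$ and maps $XR_{\geq1}$ into
$QYR_{\geq1}\subset QR_{\geq1}$. It therefore induces a map $H_X\to H_Q$, whose
determinant in our bases is $\Res(P,Q)$. Composing it with
$P':R_{[1-M,0]}\to H_X$ gives \eqref{eq:mult1}.

For \eqref{eq:mult2}, normalize $P,Y,Q,Q'$ instead, and let $N$ be the common
degree of $P$ and $Y$. Now $\Res(P,Q)$ is the determinant of
$Q:R_{[1,N]}\to R_{\leq N}/PR_{\leq0}$ in the bases $t,\dots,t^N$. As $Q$ maps
$YR_{\leq0}$ into $PR_{\leq0}$, the same argument applies.
\end{proof}

\begin{Definition}
The \emph{tau function} of the potentials $\xi_\pm$ is
$\tau(n,m)=\Res(P_n,Q_m)$. We also define $c_j=c_j(n,m)\in\C$ and
$W=W(n,m)\in R$ by
\[
 \Res\bigl(P_n(1-xt),Q_m\bigr)=\sum_{j=0}^{|m|}c_jx^j\quad(x\in\R),\qquad
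 W=P_n\sum_{j=0}^{|m|}t^{-j}\bar c_j .
\]
\end{Definition}

Only $|m|$ columns of the last determinant depend on $x$, and they do so
affinely, so the $c_j$ are well defined. They are polynomials in the $a_n$,
$b_m$ and their conjugates, and $c_0=\tau$.

\begin{Theorem}\label{thm:closed}
Let $p,q,\alpha,\beta$ be arbitrary, and let $F$ be any discrete extended frame
with the potentials $\xi_\pm$.
\begin{enumerate}
\item For $n,m\geq0$ we have
\begin{gather}
 \tau(n,m)=\prod_{j=0}^{n-1}\prod_{l=0}^{m-1}\zeta(j,l),\label{eq:product}\\
 \tau\tau_{12}=\tau_1\tau_2-\bar a_nb_m\,\bar\tau_1\bar\tau_2 .\label{eq:bilinear}
\end{gather}
\item At every $(n,m)\in\Z^2$ with $\tau(n,m)\neq0$ we have
\begin{gather*}
 u(n,m)\equiv u(n,0)+u(0,m)-4\arg\tau(n,m)\pmod{4\pi},\\
 F=[W\bar\tau^{-1}]D,\qquad
 f^\l=\text{the trace-free part of }\l(\partial_\l W)W^{-1}.
\end{gather*}
\item $F$ is the only frame with the potentials $\xi_\pm$ if and only if $\tau$
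has no zero on $\Z^2$. Otherwise there is a family of frames with these
potentials, indexed by a circle, whose surfaces are pairwise distinct.
\item For given $p$ and $q$, every pair of potentials belongs to a unique frame
if and only if $p,q$ are non-resonant.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Put $\cU^l=\cU(0,l)\cdots\cU(n-1,l)$. Then $\cU^0=P_nD$ and
$Q_m=\cV(0,0)\cdots\cV(0,m-1)$, and the compatibility condition gives
$\cU^l\,\cV(n,l)=\cV(0,l)\,\cU^{l+1}$. We apply \eqref{eq:mult2} repeatedly to
these relations, and then \eqref{eq:mult1} repeatedly to $\cU\cV_1=\cV\cU_2$.
This gives
\[
 \tau(n,m)=\prod_{l=0}^{m-1}\Res\bigl(\cU^l,\cV(0,l)\bigr)
 =\prod_{l=0}^{m-1}\prod_{j=0}^{n-1}\Res\bigl(\cU(j,l),\cV(j,l)\bigr),
\]
which is \eqref{eq:product} by \eqref{eq:ResUV}. Next, multiply
\eqref{eq:Hirota} over all squares of $[0,n]\times[0,m]$. The product of the
quotients $ww_{12}/(w_1w_2)$ telescopes, and we obtain
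\begin{equation}\label{eq:wtau}
 w(n,m)\,\tau(n,m)=w(n,0)\,w(0,m)\,\overline{\tau(n,m)} .
\end{equation}
By \eqref{eq:product}, $\tau\tau_{12}=\tau_1\tau_2(1-kw_1w_2)$. By
\eqref{eq:wtau} and \eqref{eq:axes},
$k\,w_1\tau_1\,w_2\tau_2=\bar a_nb_m\bar\tau_1\bar\tau_2$. This proves
\eqref{eq:bilinear}.

(2) By Remark \ref{rm:reflect} we may assume $n,m\geq0$. The formula for $u$ is
\eqref{eq:wtau}. Put
\[
 X=D\,\cV(n,0)\cdots\cV(n,m-1)\,D^{-1}=\sum_{j=0}^mt^{-j}z_j,\qquad z_0=1 .
\]
Then $F=[P_nX]D$ and $P_nX=Q_m\,\cU^mD^{-1}$. So \eqref{eq:mult1} gives
\[
 \Res\bigl(P_n(1-xt),Q_m\bigr)=\tau\Res(1-xt,X).
\]
The columns of $\Res(1-xt,X)$ are $t^s-t^{s+1}x$ for $1-m\leq s\leq0$, followed
by $Xt=\sum_jt^{1-j}\bar z_j$. Modulo the first $m$ columns we have
$t^{1-j}\equiv tx^j$. Hence the last column may be replaced by
$t\sum_jx^j\bar z_j$. The matrix is then triangular, with determinant
$\sum_jx^j\bar z_j$. Therefore $c_j=\tau\bar z_j$, that is,
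$P_nX=W\bar\tau^{-1}$. This proves the formula for $F$. In \eqref{eq:Sym},
constant right factors drop out, and division by $\sqrt{\det W}$ removes the
trace.

(3) If $\tau$ has no zero, then $F$ is unique by (2). Suppose that
$\tau(n,m)=0$, where we may assume $n,m\geq0$. By \eqref{eq:product},
$\zeta(j,l)=0$ for some $j,l\geq0$. Keep $w$ outside the region
$\{(n',m'):n'>j,\ m'>l\}$, give $w(j+1,l+1)$ an arbitrary value in $\Uo$, and
fill in the rest of the region as in Lemma \ref{lem:exist}. The new frame has
the same potentials and the same value at $(j+1,l)$. By \eqref{eq:cUV} and
\eqref{eq:edge}, different values of $w(j+1,l+1)$ give different edges
$f(j+1,l+1)-f(j+1,l)$.

(4) If $p,q$ are non-resonant, then $\zeta$ never vanishes, so neither does
$\tau$. Conversely, let $|p(j)q(l)|=4$, where we may assume $j,l\geq0$. Any
function $w(n,m)=w(n,0)w(0,m)$ with values $\pm1$ and $w(0,0)=1$ solves
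\eqref{eq:Hirota}, and the sign of $w(j+1,0)$ can be chosen so that
$\zeta(j,l)=0$. The corresponding potentials have $\tau(j+1,l+1)=0$, and (3)
applies.
\end{proof}

\subsection{Resonant parameters and trees}
By Theorem \ref{thm:closed}, the potentials do not suffice at a resonance. We
now give data which always do. Write $\Gamma=\Gamma_{\R_+}$,
$\Gamma_\rho=\Gamma_{\{\rho\}}$ and $\Gamma^\rho=\Gamma_{\R_+\setminus\{\rho\}}$.
By Lemma \ref{lem:split}, for each $g\in\Gamma$ there is a unique
$\pi_\rho(g)\in\Gamma_\rho$ with $g\in\pi_\rho(g)\Gamma^\rho$. Let $T_\rho$ be
the graph with vertex set $\Gamma_\rho$ in which $\gamma$ is joined to
$\gamma[1+at]$ for every $a$ with $|a|=\rho$.

\begin{Lemma}\label{lem:trees}
\mbox{}
\begin{enumerate}
\item Each $T_\rho$ is a tree.
\item The map $g\mapsto(\pi_\rho(g))_{\rho>0}$ is a bijection from $\Gamma$ onto
the set of families $(\gamma_\rho)$ with $\gamma_\rho\in\Gamma_\rho$ and
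$\gamma_\rho=\id$ for all but finitely many $\rho$.
\item Let $g,h\in\Gamma$. Then $h=g[1+at]$ for some $a$ with $|a|=\rho$ if and
only if $\pi_\rho(g)$ and $\pi_\rho(h)$ are adjacent and
$\pi_\sigma(g)=\pi_\sigma(h)$ for all $\sigma\neq\rho$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $P=(1+\rho e_1t)\cdots(1+\rho e_rt)$ with $r\geq1$, $e_j\in\Uo$ and
$e_{j+1}\neq-e_j$. We must show that $[P]\neq\id$. Otherwise $P$ is a scalar
polynomial in $\l$ whose square is $(1+\rho^2\l^2)^r$, so it vanishes at
$\l=i/\rho$. At this point, however, the $j$-th factor equals $v_jv_j^*$ for the
column vector $v_j$ with entries $1,-\bar e_j$. Since
$v_j^*v_{j+1}=1+e_j\bar e_{j+1}\neq0$, the product does not vanish.

(2) If $g$ and $h$ have the same image, then $g^{-1}h\in\Gamma^\rho$ for all
$\rho$. Choose a minimal finite set $E$ with $g^{-1}h\in\Gamma_E$. If
$\rho\in E$, write $g^{-1}h=\gamma\gamma'$ with $\gamma\in\Gamma_\rho$ and
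$\gamma'\in\Gamma_{E\setminus\{\rho\}}$. Then $\gamma\in\Gamma_\rho\cap\Gamma^\rho$
is trivial, which contradicts minimality. So $E$ is empty and $g=h$.

For surjectivity, let $g\in\Gamma$ and $\gamma\in\Gamma_\rho$. The element
$h=g\,\pi_\rho(g^{-1}\gamma)$ satisfies $\pi_\rho(h)=\gamma$ and
$\pi_\sigma(h)=\pi_\sigma(g)$ for $\sigma\neq\rho$. Hence we can prescribe the
coordinates one at a time.

(3) Write $g=\pi_\rho(g)g'$ with $g'\in\Gamma^\rho$. By \eqref{eq:exchange}, for
each $a$ of modulus $\rho$ there is an $a'$ of modulus $\rho$ with
$g'[1+at]\in[1+a't]\Gamma^\rho$. The same statement for $g'^{-1}$ shows that
every $a'$ occurs. So the elements $g[1+at]$ realize exactly the neighbors of
$\pi_\rho(g)$, and their other coordinates are those of $g$. Now apply (2).
\end{proof}

\begin{Definition}
Give the edge of $\Z^2$ from $(n,m)$ to $(n+1,m)$ the label $|p(n)|/2$, and the
edge from $(n,m)$ to $(n,m+1)$ the label $2/|q(m)|$. A map
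$\phi:\Z^2\to T_\rho$ is \emph{admissible} if $\phi(0,0)=\id$, the ends of each
edge with label $\rho$ have adjacent images, and the ends of every other edge
have the same image.
\end{Definition}

\begin{Theorem}\label{thm:trees}
Let $p,q$ be arbitrary. For a discrete extended frame $F$, the limit
$C=\lim_{\l\to0}F$ exists and $\Phi=FC^{-1}$ takes values in $\Gamma$. The map
\[
 F\longmapsto(\phi_\rho)_{\rho>0},\qquad \phi_\rho=\pi_\rho\circ\Phi,
\]
is a bijection from the set of discrete extended frames onto the set of all
families of admissible maps $\phi_\rho:\Z^2\to T_\rho$. Two frames have the same
potentials if and only if their families agree on the two axes.
\end{Theorem}
\begin{proof}
By Lemma \ref{lem:trees}, families of admissible maps correspond bijectively to
maps $\Phi:\Z^2\to\Gamma$ such that $\Phi(0,0)=\id$ and
\begin{equation}\label{eq:Phi}
 \Phi_1=\Phi[1+At],\quad\Phi_2=\Phi[1+Bt],\qquad |A|=|p|/2,\quad|B|=2/|q|,
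\end{equation}
for some functions $A,B:\Z^2\to\C$. We match these maps with the frames.

Define signs $\epsilon(m)$ by $\epsilon(0)=1$ and
$\epsilon(m+1)=\epsilon(m)\operatorname{sgn}q(m)$. For any $w:\Z^2\to\Uo$ with
$w(0,0)=1$, put $C=\epsilon(m)J^{-m}\bar w$. Put also $\omega=\bar w$ for even
$m$ and $\omega=w$ for odd $m$. From \eqref{eq:cUV} we get
\[
 \bar w\,\cU\,w_1=1+\tfrac p2\bar w\bar w_1t,\qquad
 \bar w\,\cV\,w_2t=\tfrac q2\bigl(1+\tfrac2q\bar ww_2t\bigr).
\]
Conjugation by $J$ replaces the coefficients by their complex conjugates, so
\begin{equation}\label{eq:gaugeC}
 CUC_1^{-1}=[1+\tfrac p2\omega\omega_1t],\qquad
 CVC_2^{-1}=[1+\tfrac2q\omega\omega_2t].
\end{equation}
If $w$ belongs to a frame $F$, then $\Phi=FC^{-1}$ therefore satisfies
\eqref{eq:Phi} with
\begin{equation}\label{eq:AB}
 A=\tfrac p2\omega\omega_1,\qquad B=\tfrac2q\omega\omega_2 .
\end{equation}
In particular $\Phi\in\Gamma$ and $C=\lim_{\l\to0}F$. The map $\Phi$ determines
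$A$ and $B$, hence $\omega$, and hence $F$. In the same way, $\Phi$ on the axes
and $w$ on the axes determine each other.

Conversely, let $\Phi$ satisfy \eqref{eq:Phi}. Then
$(1+At)(1+B_1t)=(1+Bt)(1+A_2t)$, because the two sides have the same determinant
and the same normalization $[\,\cdot\,]$. The coefficient of $t^2$ gives
$A\bar B_1=B\bar A_2$. This is the condition that the equations \eqref{eq:AB}
for $\omega$ be consistent around each square. So they have a solution
$\omega:\Z^2\to\Uo$ with $\omega(0,0)=1$. It defines $w$ and $C$, and
$F=\Phi C$ is a discrete extended frame by \eqref{eq:gaugeC}.
\end{proof}

Since $C$ does not depend on $\l$, the surface is
$f=\l(\partial_\l\Phi)\Phi^{-1}$. If $\rho\notin E_-$, then $\phi_\rho$ depends
only on $n$, and if $\rho\notin E_+$, then it depends only on $m$. Thus only the
components with $\rho\in E_+\cap E_-$ can involve both variables. The trees also
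locate the zeros of $\tau$.

\begin{Corollary}\label{cor:trees}
\mbox{}
\begin{enumerate}
\item On a square with $|pq|=4$ we have $f_1=f_2$ or $f=f_{12}$. Hence Theorem
\ref{thm:dAlembert} applies to every discrete PS surface whose quadrilaterals
have four distinct vertices.
\item We have $\tau(n,m)=0$ if and only if there is a $\rho$ with the following
two properties. It occurs as a label on both segments of the path
$(n,0)\to(0,0)\to(0,m)$, and the walk of $\phi_\rho$ along this path backtracks
once the stationary steps are deleted.
\end{enumerate}
\end{Corollary}
\begin{proof}
(1) All four edges have the same label $\rho$. A closed walk of length four in a
tree has a pair of equal opposite vertices, and the maps $\phi_\sigma$ with
$\sigma\neq\rho$ are constant on the square. So $\Phi_1=\Phi_2$ or
$\Phi=\Phi_{12}$.

(2) We may assume $n,m\geq0$. By \eqref{eq:AB}, $\zeta=0$ is equivalent to
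$A=B$, that is, to $\Phi_1=\Phi_2$. Fix $\rho$, and contract all edges of
$[0,n]\times[0,m]$ with other labels. Then $\phi_\rho$ becomes a graph
homomorphism $y$ from a grid $[0,N]\times[0,M]$ to $T_\rho$. By
\eqref{eq:product}, $\tau(n,m)\neq0$ if and only if, for every $\rho$, no square
of this grid has $y_1=y_2$.

There is no square unless $N,M\geq1$, which we now assume. Put
$\gamma(j)=y(j,0)$ and $\gamma(-l)=y(0,l)$. If no square has $y_1=y_2$, then
$y_{12}=y$ on every square. Hence $y(j,l)=\gamma(j-l)$, and
$\gamma(r+1)\neq\gamma(r-1)$ for $-M<r<N$. Conversely, if $\gamma$ does not
backtrack, then induction on $j+l$ gives $y(j,l)=\gamma(j-l)$ and $y_1\neq y_2$
on every square.
\end{proof}

\section{Examples}\label{sc:Ex}
The first example illustrates the closed formula, and the second the loss of
uniqueness at a resonance.

\subsection{Discrete Amsler surfaces}
Let $p=q$ be a nonzero constant, let $\alpha=0$, and let $\beta$ be constant.
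For $|q|<2$ these potentials give, up to a rotation, the discrete Amsler
surfaces of \cite{Hoffmann} and \cite[Section 3.2]{K1}; in the notation of
\cite{K1}, $\beta=2(\ell-s)$. Here $\bar a_nb_m=ke^{i\beta}$ with $k=q^2/4$.

For a box $s=(i,j)$ of a partition $\mu$, let $c(s)=j-i$ be its content and
$h(s)$ its hook length. Let $\delta(\mu)$ be the number of boxes of even content
minus the number of boxes of odd content.

\begin{Corollary}
For $n,m\geq0$ the tau function of the discrete Amsler surface is
\[
 \tau(n,m)=\sum_\mu(-k)^{|\mu|}e^{i\beta\delta(\mu)}
 \prod_{s\in\mu}\frac{(n-c(s))(m+c(s))}{h(s)^2},
\]
where $\mu$ runs over the partitions with at most $m$ rows and $n$ columns.
Unless $k=e^{i\beta}=1$, this sum does not vanish, and
\[
 u(n,m)\equiv\bigl(1-(-1)^m\bigr)\beta-4\arg\tau(n,m)\pmod{4\pi}.
\]
\end{Corollary}
\begin{proof}
In Proposition \ref{prop:tableaux} below, every pair of tableaux of shape $\mu$
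has the weight $k^{|\mu|}e^{i\beta\delta(\mu)}$. By the hook-content formula
\cite[Section 7.21]{Stanley}, there are $\prod_s(n-c(s))/h(s)$ tableaux $S$ and
$\prod_s(m+c(s))/h(s)$ tableaux $T$. This gives the sum. For $k\neq1$ it is
nonzero by \eqref{eq:product}. For $k=1$, \eqref{eq:AB} gives $A(n,0)=q/2$ and
$B(0,m)=e^{i\beta}q/2$. The walk in Corollary \ref{cor:trees} can then backtrack
only at the origin, and only if $e^{i\beta}=1$. The formula for $u$ follows from
\eqref{eq:axes} and Theorem \ref{thm:closed}.
\end{proof}

For instance, with $z=ke^{i\beta}$,
\begin{gather*}
 \tau(1,1)=1-z,\qquad \tau(2,1)=\tau(1,2)=1-2z+k^2,\\
 \tau(2,2)=1-4z+6k^2-4k^2\bar z+k^4 .
\end{gather*}

\subsection{A resonant family}
Let $p=q=2$, so that all edges have the label $1$. Put $\Phi(n,m)=\id$ if $n+m$
is even, and $\Phi(n,m)=[1+z(n,m)t]$ if $n+m$ is odd. Here $z(n,m)\in\Uo$ equals
$1$ on the axes and is arbitrary elsewhere. Then $\Phi$ satisfies
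\eqref{eq:Phi}, so it comes from a discrete extended frame. The surface is $f=0$
at the even points and $f=zt/(1+\l^2)$ at the odd points.

All these degenerate surfaces have the same potentials, namely $a_n=(-1)^n$ and
$b_m=(-1)^m$. On $[0,N]^2$ they form a torus of dimension
$\lfloor N^2/2\rfloor$. So the information which the potentials miss at a
resonance can be a function of two variables.

\appendix
\section{The tau function as a sum over tableaux}\label{sc:App}
For $z\in\C$, write $z^{\langle r\rangle}=z$ if $r$ is even and
$z^{\langle r\rangle}=\bar z$ if $r$ is odd. Thus
$zt^r=t^rz^{\langle r\rangle}$. The sums over $S$ and over $T$ in the next
formula are loop Schur functions with two colors, in the sense of Lam and
Pylyavskyy \cite{LP}. For real $a_j$ and $b_l$, the formula reduces to the dual
Cauchy identity for $\prod_{j,l}(1-a_jb_l)$.

\begin{Proposition}\label{prop:tableaux}
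For $n,m\geq0$,
\[
 \tau(n,m)=\sum_\mu(-1)^{|\mu|}\sum_{S,T}\;\prod_{s\in\mu}
 \bigl(\bar a_{S(s)}\,b_{T(s)}\bigr)^{\langle c(s)\rangle}.
\]
Here $\mu$ runs over the partitions with at most $m$ rows and $n$ columns. The
fillings $S:\mu\to\{0,\dots,n-1\}$ decrease strictly along rows and weakly down
columns. The fillings $T:\mu\to\{0,\dots,m-1\}$ decrease weakly along rows and
strictly down columns.
\end{Proposition}
\begin{proof}
Let $\mu'$ be the conjugate partition. The sets
$I_\mu=\{\mu_i-i+1:1\leq i\leq m\}$ run over the $m$-element subsets of
$\{1-m,\dots,n\}$, and the complement of $I_\mu$ is
$I'_\mu=\{j-\mu'_j:1\leq j\leq n\}$. For $g\in R$, let $g\{I,I'\}$ be the minor
of left multiplication by $g$ with rows $I$ and columns $I'$. Laplace expansion
of \eqref{eq:Res} along the first $m$ columns gives
\[
 \tau(n,m)=\sum_\mu(-1)^{|\mu|}\,P_n\{I_\mu,I_\emptyset\}\,
 Q_m\{I'_\mu,I'_\emptyset\}.
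\]
The factor $1+at$ acts by $t^r\mapsto t^r+t^{r+1}a^{\langle r+1\rangle}$. A
bijection between index sets which raises each index by $0$ or $1$ preserves the
order. Hence $(1+at)\{I_\mu,I_\nu\}$ vanishes unless $\mu$ arises from $\nu$ by
adding at most one box to each row. Adding a box $s$ moves an index from $c(s)$
to $c(s)+1$, so the minor then equals
$\prod_{s\in\mu/\nu}\bar a^{\langle c(s)\rangle}$.

By the Cauchy--Binet formula, $P_n\{I_\mu,I_\emptyset\}$ is a sum over chains of
$n$ such additions leading from $\emptyset$ to $\mu$, in which $1+a_{n-1}t$ acts
first. Writing $j$ in the boxes added by $1+a_jt$, we obtain
\[
 P_n\{I_\mu,I_\emptyset\}=\sum_S\prod_{s\in\mu}\bar a_{S(s)}^{\langle c(s)\rangle}.
\]
Similarly, $1+bt^{-1}$ acts by $t^r\mapsto t^r+t^{r-1}b^{\langle r-1\rangle}$.
On the sets $I'_\nu$ it adds at most one box to each column, and a new box $s$
moves an index from $c(s)+1$ to $c(s)$. Therefore
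$Q_m\{I'_\mu,I'_\emptyset\}=\sum_T\prod_{s\in\mu}b_{T(s)}^{\langle c(s)\rangle}$.
\end{proof}

Applied to $\tau(n+1,m)$ with $a_n$ replaced by $-x$, the same formula gives the
coefficients $c_j(n,m)$. By Theorem \ref{thm:closed}, it therefore gives the
frame and the surface as well.

\end{document}
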